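\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem*{theono}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\tg}{\operatorname{tg}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ga}[1]{\F_p\llbracket #1\rrbracket}
\newcommand{\ps}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Corestrictions of Massey products and one-relator pro-$p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a one-relator pro-$p$-group has cohomological dimension $2$ as soon as a single $\Z_p$-valued Massey product on an open normal subgroup has non-zero corestriction modulo $p$. The conclusion persists under all small changes of the relator. This answers the question of Serre and Gildenhuys on open sets of relators which lie arbitrarily close to $p$-th powers and define groups that are not mild. The general question remains open. Its analogue for non-commutative power series has a negative answer.
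\end{abstract}

\keywords{One-relator pro-$p$-groups, cohomological dimension, Massey products, Iwasawa algebras}

\maketitle

\section{Introduction}

By a theorem of R.\ Lyndon, a discrete group with one defining relation has cohomological dimension at most $2$ unless the relator is a proper power. Let $p$ be a prime number, $F$ a free pro-$p$-group of finite rank and $G=F/(r)$ the quotient by the closed normal subgroup generated by $r\in F$. In 1963, J.-P.\ Serre \cite{Se} asked whether $\cd G\le 2$ holds if $r$ is not a $p$-th power. D.\ Gildenhuys \cite{Gi} pointed out that such a relator may still generate the same normal subgroup as a $p$-th power. In its amended form the question reads as follows, cf.\ \cite{Ga}, \S5: \emph{if $\cd G>2$, is $(r)$ generated by a $p$-th power?}

The basic positive result is due to J.\ Labute \cite{La1}, see also his account \cite{La3}.

\begin{theono}[Labute]
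Let $p$ be odd and let $(F_n)$ be the lower $p$-central series of $F$. If $r\in F_e$, $e\ge2$, is not a $p$-th power modulo $F_{e+1}$, then $\cd G=2$.
\end{theono}

His method developed into the theory of \emph{mild} groups \cite{La2}, in which the initial forms of the relators are required to be strongly free. Using higher Massey products, J.\ G\"artner \cite{Ga} proved that $G$ is mild if its Zassenhaus invariant is prime to $p$, and a further mildness criterion has been given by I.\ Efrat \cite{Ef}. For other work on the question we refer to N.\,S.\ Romanovskii \cite{Ro} and, for completions of discrete presentations, to A.\ Mikhovich \cite{Mi}.

The difficult relators are those of the shape $r=x^qc$, where $q$ is a power of $p$ and $c$ is a product of long commutators of conjugates of $x$. Their initial form is a $q$-th power for every choice of weights, and $x$ is trivial in every poly-$\Z_p$ quotient of $G$. In this paper we give a criterion which applies to relators of this kind. If $\cd G=2$, the corestriction $H^2(U,\F_p)\to H^2(G,\F_p)$ is surjective for all open subgroups $U$. We prove a converse in which only one subgroup has to be considered.

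\begin{theono}[Th.~\ref{main}]
Let $U$ be an open normal subgroup of $G=F/(r)$ and let $\psi_1,\ldots,\psi_n\in H^1(U,\Z_p)$. Assume that the Massey product $\langle\psi_1,\ldots,\psi_n\rangle$ contains a class whose corestriction has non-zero image in $H^2(G,\F_p)$. Then $\cd G=2$. Furthermore, $\cd F/(r')=2$ for all $r'$ in a neighborhood of $r$.
\end{theono}

As a consequence, for the conjugates of one relator in a finite covering, strong freeness of the initial forms can be replaced by linear independence, see Th.~\ref{independent}. For instance, if $q\ge3$ is a power of $p$, the groups
\[
\langle x,y\mid x^q=[y,\underbrace{[x,y],\ldots,[x,y]}_{m}]\rangle,\qquad m\ge1,
\]
have cohomological dimension $2$, and so do all groups with a sufficiently close relator.

The proof has two steps. In Section 3 we use the Massey product to construct a torsion-free $p$-adic analytic quotient of $G$ which detects the relator. A theorem of K.\ Ardakov and K.\,A.\ Brown \cite{AB} then gives $\cd G=2$. Passing from a subgroup of finite index to the whole group by means of torsion-free quotients is an idea known from the work of P.\ Linnell and T.\ Schick \cite{LS} on the Atiyah conjecture. A small change of $r$ will in general destroy the analytic quotient. In Section 4 we therefore deform its regular representation instead. This gives a stability theorem for any number of relations, Th.~\ref{stability}.

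These results do not settle the question of Serre and Gildenhuys in general. At the end of Section 5 we show that it has a negative answer for one-relator quotients of $\F_p\ps{X,T}$, $p$ odd. A complete solution must therefore use more about $r$ than the fact that $r-1$ is a power series with a given initial form.

\section{Review of Fox derivatives and Massey products}

All subgroups are closed, and all homomorphisms and cochains are continuous. We set $[a,b]=a^{-1}b^{-1}ab$ and $[a,b,c]=[[a,b],c]$. For a pro-$p$-group $H$ we denote by $\gamma_n(H)$ the lower central series, by $H_{(n)}$ the Zassenhaus filtration and by $H^*=H^p[H,H]$ the Frattini subgroup.

Let $F$ be free on $x_1,\ldots,x_d$. The \emph{Fox derivatives} $\partial_iw\in\ga F$ of $w\in F$ are defined by $w-1=\sum_i(\partial_iw)(x_i-1)$. Every crossed homomorphism $\delta$ from $F$ to a compact $\ga F$-module satisfies
\begin{equation}\label{crossed}
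\delta(w)=\sum_i(\partial_iw)\,\delta(x_i).
\end{equation}
For every normal subgroup $N$ of $F$ there is an exact sequence
\begin{equation}\label{lyndon}
0\longrightarrow N/N^*\longrightarrow\ga{F/N}^d\longrightarrow\ga{F/N}\longrightarrow\F_p\longrightarrow0,
\end{equation}
where the first map sends $w$ to $(\partial_iw)_i$, cf.\ \cite{NSW}, Ch.~V, \S6.

Let $G=F/(r_1,\ldots,r_k)$. For a compact right $\ga G$-module $M$ we consider the map
\[
J_M\colon M^k\longrightarrow M^d,\qquad (m_j)_j\longmapsto\Big(\sum_jm_j\,\partial_ir_j\Big)_i .
\]
The next lemma is a pro-$p$ version of a familiar argument, cf.\ \cite{St}.

\begin{lemm}\label{module}
If $J_M$ is injective for some $M\neq0$, then $\cd G\le2$.
\end{lemm}

\begin{proof}
The class of modules $M'$ for which $J_{M'}$ is injective is closed under submodules, extensions and projective limits. For an open normal subgroup $U$ of $G$, the module $M\otimes\F_p[G/U]$ with the diagonal action has a finite filtration whose factors are isomorphic to $M$. Hence the class contains $M\,\widehat\otimes\,\ga G$. The map $m\otimes g\mapsto mg\otimes g$ is an isomorphism onto this module from the one in which $G$ acts on the second factor only. As $M\ne0$, the latter contains a copy of $\ga G$. Thus $J_{\ga G}$ is injective. By \eqref{lyndon}, the module $\F_p$ now has the free resolution
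\[
0\longrightarrow\ga G^k\longrightarrow\ga G^d\longrightarrow\ga G\longrightarrow\F_p\longrightarrow0 .\qedhere
\]
\end{proof}

Subgroups, quotients and extensions of $p$-adic analytic pro-$p$-groups are analytic. Every such group has an open normal uniform subgroup $E_0$, and the graded ring of $\ga{E_0}$ with respect to the augmentation ideal is a polynomial ring in finitely many variables, see \cite{DDMS}, Ch.~7 and 8. We will also need the following result, \cite{AB}, Th.~C.

\begin{theo}[Ardakov, Brown]\label{domain}
If $E$ is a torsion-free $p$-adic analytic pro-$p$-group, then $\ga E$ has no zero divisors.
\end{theo}

Finally, let $n\ge2$ and let $\mathbb U$ be the group of upper unitriangular $(n+1)\times(n+1)$-matrices over $\Z_p$. Its center is isomorphic to $\Z_p$, and the quotient $\overline{\mathbb U}$ by the center is torsion-free and analytic. By a theorem of W.\ Dwyer \cite{Dw}, the defining systems of a Massey product $\langle\psi_1,\ldots,\psi_n\rangle$, $\psi_i\in H^1(U,\Z_p)$, correspond to the homomorphisms $U\to\overline{\mathbb U}$ whose entries next to the diagonal are, up to sign, the $\psi_i$. The class in $H^2(U,\Z_p)$ attached to a defining system is, up to sign, the pullback of the class of the central extension $\mathbb U\to\overline{\mathbb U}$.

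\section{Torsion-free analytic quotients}

In this section $G=F/R$, where $R=(r)$. For a pro-$p$-group $Q$ and a finite $p$-group $P$ let $Q\wr P=Q^P\rtimes P$ be the regular wreath product, with the action $(\tau a)_\sigma=a_{\tau^{-1}\sigma}$. We start with two standard facts.

\begin{lemm}\label{torsion}\quad
\begin{itemize}
\item[\rm(i)] If $V$ is an open normal subgroup of $F$, then $F/[V,V]$ is torsion-free.
\item[\rm(ii)] If $Q$ is torsion-free, every element of order $p$ in $Q\wr P$ is conjugate to an element of $P$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Let $f\in F$ with $f^p\in[V,V]$ and set $V_1=\langle f\rangle V$. The group $V_1$ is free, so $V_1^{ab}$ is torsion-free and $f\in[V_1,V_1]$. As $V_1/V$ is abelian, we get $f\in V$. Hence $V_1=V$ and $f\in[V,V]$.

(ii) Let $(a,\sigma)$ have order $p$. Since $Q^P$ is torsion-free, $\sigma$ has order $p$, and all its orbits on the index set $P$ have length $p$. The equation $(a,\sigma)^p=1$ says that the ordered product of the coordinates of $a$ along each orbit is $1$. Therefore $a=b\,\sigma(b)^{-1}$ can be solved for $b\in Q^P$, one orbit at a time, and $(a,\sigma)=b\sigma b^{-1}$.
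\end{proof}

The following proposition is the main construction.

\begin{prop}\label{construction}
Let $V\supseteq R$ be an open normal subgroup of $F$ and let $t_\sigma\in F$ be representatives of the elements $\sigma$ of $P=F/V$. Let
\[
1\longrightarrow\Z_p\longrightarrow\tilde Q\longrightarrow Q\longrightarrow1
\]
be a central extension of a torsion-free analytic pro-$p$-group $Q$. Assume that $\pi\colon V\to\tilde Q$ is a homomorphism such that $\pi(R)\subseteq\Z_p$ and
\begin{equation}\label{unit}
\sum_{\sigma\in P}\pi(t_\sigma^{-1}r\,t_\sigma)\in\Z_p^\times .
\end{equation}
Then there is a normal subgroup $N$ of $F$ containing $R$ such that $E=F/N$ is torsion-free and analytic and $r\notin N^*$. Furthermore, $J_{\ga E}$ is injective and $\cd G\le2$.
\end{prop}

\begin{proof}
Denote the image of $f\in F$ in $P$ by $\bar f$. The formula
\[
\rho(f)=\Big(\big(\pi(t_\sigma^{-1}f\,t_{\bar f^{-1}\sigma})\big)_{\sigma},\ \bar f\Big)
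\]
defines a homomorphism $\rho\colon F\to\tilde Q\wr P$. The kernel $A=\Z_p^P$ of $\tilde Q\wr P\to Q\wr P$ is a free $\Z_p[P]$-module of rank one. It contains $\rho(r)$, and by \eqref{unit} the sum of the coordinates of $\rho(r)$ is a unit. Since $\Z_p[P]$ is a local ring, $\rho(r)$ is a basis of $A$.

Set $C=F/[V,V]$ and $L=V/[V,V]$, and form the fiber product
\[
W=(\tilde Q\wr P)\times_PC .
\]
The map $\rho$ and the projection $F\to C$ define a homomorphism $\omega\colon F\to W$. The abelian subgroup $A\times L$ of $W$ is normal and contains $\omega(r)$, and $W$ acts on it through $P$. Hence the submodule
\[
D=\Z_p[P]\,\omega(r)\subseteq A\times L
\]
is a normal subgroup of $W$. As $\rho(r)$ is a basis of $A$, the projection $D\to A$ is an isomorphism, i.e.\ $A\times L=D\oplus L$. We obtain an exact sequence
\[
1\longrightarrow L\longrightarrow W/D\longrightarrow Q\wr P\longrightarrow1 .
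\]
In particular, $W/D$ is an analytic pro-$p$-group.

The homomorphism $C\to W/D$ given by $c\mapsto(\bar c,c)$ is the identity on $L$, and on $C/L=P$ it induces the inclusion of $P$ in $Q\wr P$. It therefore identifies $C$ with the preimage of $P$ in $W/D$. Suppose that $W/D$ contains an element of order $p$. Since $L$ is torsion-free, its image in $Q\wr P$ has order $p$. By Lemma~\ref{torsion}(ii) the element is conjugate to one in $C$, which contradicts Lemma~\ref{torsion}(i). Thus $W/D$ is torsion-free.

Let $N=\omega^{-1}(D)$. Then $R\subseteq N$, and $E=F/N$ is a subgroup of $W/D$. The map $\omega$ sends $N^*$ into $pD$ and $r$ to a generator of the non-zero module $D$. Hence $r\notin N^*$. By \eqref{lyndon}, one of the derivatives $\partial_ir$ has non-zero image in $\ga E$. Now Th.~\ref{domain} shows that $J_{\ga E}$ is injective, and Lemma~\ref{module} gives $\cd G\le 2$.
\end{proof}

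Condition \eqref{unit} has the following cohomological source.

\begin{lemm}\label{translation}
Let $U=V/R$ be an open normal subgroup of $G$, let $\tilde Q$ be a central extension of a pro-$p$-group $Q$ by $\Z_p$, and let $\xi\in H^2(U,\F_p)$ be the reduction modulo $p$ of the pullback of its class along a homomorphism $U\to Q$. If $\cores\xi\in H^2(G,\F_p)$ is non-zero, there is a homomorphism $\pi\colon V\to\tilde Q$ satisfying $\pi(R)\subseteq\Z_p$ and \eqref{unit}.
\end{lemm}

\begin{proof}
Since $V$ is free, the map $V\to U\to Q$ lifts to a homomorphism $\pi\colon V\to\tilde Q$, and $\pi(R)\subseteq\Z_p$. Let $\varepsilon\in H^1(R,\F_p)^U$ be the reduction of $\pi|_R$. Its transgression is $\tg\varepsilon=\pm\xi$. Under Shapiro's isomorphism the corestriction is induced by the trace map $\operatorname{Ind}_U^G\F_p\to\F_p$, and the transgression is functorial in the coefficients. Hence $\cores(\tg\varepsilon)=\tg\varepsilon'$, where $\varepsilon'\in H^1(R,\F_p)^G$ is given by
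\[
\varepsilon'(w)=\sum_\sigma\varepsilon(t_\sigma^{-1}w\,t_\sigma).
\]
By assumption $\varepsilon'\neq0$. As $\varepsilon'$ is invariant under $F$ and the conjugates of $r$ generate $R$, we conclude that $\varepsilon'(r)\neq0$.
\end{proof}

\section{Perturbation of the relations}

We return to an arbitrary finite number of relations. Note that in the following theorem $E$ need not be a quotient of $G'$.

\begin{theo}\label{stability}
Let $E$ be an analytic quotient of $G=F/(r_1,\ldots,r_k)$ such that $J_{\ga E}$ is injective. Then there is an open normal subgroup $W$ of $F$ with the following property: if $r_j'\equiv r_j\bmod W$ for all $j$, the group $G'=F/(r_1',\ldots,r_k')$ satisfies $\cd G'\le2$.
\end{theo}

We fix the following notation. Let $\Lambda=\ga E$ and $J=J_\Lambda$, a homomorphism of left $\Lambda$-modules. Choose an open normal uniform subgroup $E_0$ of $E$, with augmentation ideal $I_0\subseteq\ga{E_0}$. Set $\Lambda_n=I_0^n\Lambda$ for $n>0$ and $\Lambda_n=\Lambda$ for $n\le0$. These are open two-sided ideals with trivial intersection, and $\Lambda_a\Lambda_b\subseteq\Lambda_{a+b}$. The ring $\gr\Lambda$ is a finitely generated module over $\gr\ga{E_0}$, hence noetherian. We write $\Lambda_n^d$ for the direct sum of $d$ copies of $\Lambda_n$.

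\begin{lemm}\label{artinrees}
There exist an integer $c\ge0$ and an $\F_p$-linear map $s\colon\Lambda^d\to\Lambda^k$ such that $sJ=\mathrm{id}$ and $s(\Lambda_n^d)\subseteq\Lambda_{n-c}^k$ for all $n$.
\end{lemm}

\begin{proof}
Let $B$ be the image of $J$, filtered by $B_n=B\cap\Lambda_n^d$. The submodule $\gr B$ of $\gr\Lambda^d$ is generated by the initial forms of finitely many elements $b_i\in B$. Let $c$ be a bound for their degrees. Successive approximation gives
\[
B_n\subseteq\sum_i\Lambda_{n-c}\,b_i\subseteq J(\Lambda_{n-c}^k).
\]
For every $n\ge0$ choose a subspace $C_n\subseteq\Lambda_n^d$ which maps isomorphically onto a complement of $\gr_nB$ in $\gr_n\Lambda^d$. Then $\Lambda_n^d=B_n\oplus\prod_{m\ge n}C_m$ for all $n\ge 0$. Let $s$ be the resulting projection $\Lambda^d\to B$, followed by $J^{-1}$.
\end{proof}

For $n\ge0$ let $\cE_n$ be the space of all $\F_p$-linear maps $\varphi\colon\Lambda\to\Lambda$ such that $\varphi(\Lambda_a)\subseteq\Lambda_{a+n}$ for all $a$. With the topology of pointwise convergence, $\cE_0$ is a profinite algebra. The $\cE_n$ are closed ideals with trivial intersection, and $\cE_a\cE_b\subseteq\cE_{a+b}$. We embed $\Lambda$ in $\cE_0$ by left multiplication, so that $\Lambda_n\subseteq\cE_n$. The action $g*\varphi=g\varphi g^{-1}$ of $E$ makes $\cE_n$ a compact left $\Lambda$-module.

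\begin{lemm}\label{linear}
Let $n\ge c$ and $\eta_1,\ldots,\eta_k\in\cE_n$. Then there exist $\varphi_1,\ldots,\varphi_d\in\cE_{n-c}$ such that
\[
\sum_i(\partial_ir_j)*\varphi_i=\eta_j,\qquad j=1,\ldots,k .
\]
\end{lemm}

\begin{proof}
For $\varphi\in\cE_0$ let $\varphi^\natural$ be the continuous linear endomorphism of $\Lambda$ with $\varphi^\natural(g)=g\,\varphi(g^{-1})$ for $g\in E$. Clearly $\varphi^{\natural\natural}=\varphi$. The map $\varphi^\natural$ is the composite of the comultiplication $\Delta$, the map $\mathrm{id}\otimes\varphi S$ and the multiplication, where $S(g)=g^{-1}$. We have $S(\Lambda_a)=\Lambda_a$. The identity $\Delta(h-1)=(h-1)\otimes h+1\otimes(h-1)$ for $h\in E_0$ shows that
\[
\Delta(\Lambda_a)\subseteq\sum_{a'+a''=a}\Lambda_{a'}\,\widehat\otimes\,\Lambda_{a''}.
\]
Hence $\natural$ preserves every $\cE_m$. For $g,h\in E$ we have $(h*\varphi)^\natural(g)=gh\,\varphi(h^{-1}g^{-1})=\varphi^\natural(gh)$, and therefore
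\begin{equation}\label{twist}
(\alpha*\varphi)^\natural(\lambda)=\varphi^\natural(\lambda\alpha),\qquad \alpha,\lambda\in\Lambda .
\end{equation}

Define $H\colon\Lambda^k\to\Lambda$ by $H((\lambda_j)_j)=\sum_j\eta_j^\natural(\lambda_j)$. By Lemma~\ref{artinrees} the $d$ components of $Hs\colon\Lambda^d\to\Lambda$ lie in $\cE_{n-c}$. Write them as $\varphi_1^\natural,\ldots,\varphi_d^\natural$. The equation $(Hs)J=H$ means that $\sum_i\varphi_i^\natural(\lambda\,\partial_ir_j)=\eta_j^\natural(\lambda)$ for all $\lambda$ and $j$. By \eqref{twist} this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
For $n\ge1$ set $\Gamma_n=1+\cE_n$. These are normal subgroups of the pro-$p$-group $\Gamma=E\cdot\Gamma_1\subseteq\cE_0^\times$. Let $\rho_0\colon F\to E\subseteq\Gamma$ be the projection. The normal subgroup $W_1=\rho_0^{-1}(1+\Lambda_{2c+1})$ of $F$ is open, and we set $W=W_1^*$. Let $r_j'\equiv r_j\bmod W$. Then $\rho_0(r_j')\in\Gamma_{2c+1}$, and \eqref{lyndon} yields
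\begin{equation}\label{samefox}
\partial_ir_j'=\partial_ir_j\quad\text{in }\F_p[F/W_1].
\end{equation}

For $n\ge2c+1$ we construct homomorphisms $\rho_n\colon F\to\Gamma$ such that
\[
\rho_n\equiv\rho_0\bmod\Gamma_{c+1},\qquad\rho_n(r_j')\in\Gamma_n,\qquad\rho_{n+1}\equiv\rho_n\bmod\Gamma_{n-c}.
\]
We begin with $\rho_{2c+1}=\rho_0$. Given $\rho_n$, write $\rho_n(r_j')=1-\eta_j$, choose $\varphi_i\in\cE_{n-c}\subseteq\cE_{c+1}$ as in Lemma~\ref{linear} and set
\[
\rho_{n+1}(x_i)=(1+\varphi_i)\,\rho_n(x_i).
\]
Since $2(n-c)\ge n+1$, the group $\Gamma_{n-c}/\Gamma_{n+1}$ is isomorphic to the additive group $\cE_{n-c}/\cE_{n+1}$. The subgroup $\Gamma_{c+1}$ acts trivially on it by conjugation. Thus the actions of $F$ through $\rho_n$ and through $\rho_0$ coincide, and they factor through $F/W_1$. The map $w\mapsto\rho_{n+1}(w)\rho_n(w)^{-1}$ is a crossed homomorphism into this module. By \eqref{crossed} and \eqref{samefox} its value at $r_j'$ is $\sum_i(\partial_ir_j)*\varphi_i=\eta_j$. Hence
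\[
\rho_{n+1}(r_j')\equiv(1+\eta_j)(1-\eta_j)\equiv1\bmod\Gamma_{n+1},
\]
which completes the induction. The $\rho_n$ converge to a homomorphism $\rho\colon F\to\Gamma$ with $\rho\equiv\rho_0\bmod\Gamma_{c+1}$ and $\rho(r_j')=1$.

Let $M$ be the space $\Lambda$ with the right action $m\cdot g=S\rho(g)^{-1}S(m)$ of $G'$. If $\rho$ is replaced by $\rho_0$, this formula gives right multiplication. Modulo $\cE_{c+1}$, the two actions of $\ga F$ agree and factor through $\F_p[F/W_1]$. Let $J'\colon M^k\to M^d$ be the map attached to the relators $r_j'$. In view of \eqref{samefox} we have
\[
(J'-J)(\Lambda_n^k)\subseteq\Lambda_{n+c+1}^d\quad\text{for all }n .
\]
If $m\in\Lambda_n^k$ and $J'(m)=0$, it follows that $m=s(J-J')(m)\in\Lambda_{n+1}^k$. Hence $J'$ is injective, and Lemma~\ref{module} shows that $\cd G'\le2$.
\end{proof}

We can now prove the criterion announced in the introduction.

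\begin{theo}\label{main}
Let $G=F/(r)$, let $U$ be an open normal subgroup of $G$ and let $\xi\in H^2(U,\Z_p)$ be a class whose corestriction has non-zero image in $H^2(G,\F_p)$. Assume that $\xi$ lies in a Massey product of classes in $H^1(U,\Z_p)$ or, more generally, that $\xi$ is inflated from a torsion-free analytic quotient of $U$. Then $\cd F/(r')=2$ for all $r'$ in a neighborhood of $r$. In particular $\cd G=2$.
\end{theo}

\begin{proof}
By Dwyer's theorem the first assumption implies the second. Lemma~\ref{translation} and Prop.~\ref{construction} provide an analytic quotient $E$ of $G$ for which $J_{\ga E}$ is injective. Th.~\ref{stability} gives $\cd F/(r')\le2$ for all $r'$ close to $r$. Since $H^2(G,\F_p)\ne0$, the relator $r$ lies in the open set $F^*\setminus\{1\}$. For $r'$ in this set the group $F/(r')$ is not free, so its cohomological dimension is not less than $2$.
\end{proof}

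\section{Relators close to a $p$-th power}

We make the criterion explicit. Let $\Phi$ be a quotient of $F$ which contains a free open normal subgroup $\Phi_0$, and set $P=\Phi/\Phi_0$. The group $L_n=\gamma_n(\Phi_0)/\gamma_{n+1}(\Phi_0)$ is the component of degree $n$ of the free Lie algebra on $\Phi_0^{ab}$ over $\Z_p$. It is a free $\Z_p$-module on which $P$ acts. For $w\in L_n$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] the elements $\sigma w$, $\sigma\in P$, are linearly independent in $L_n/pL_n$;
\item[(b)] the norm $\sum_{\sigma\in P}\sigma w$ does not lie in $pL_n$.
\end{itemize}
Indeed, every non-zero left ideal of $\F_p[P]$ contains $\sum_\sigma\sigma$.

\begin{theo}\label{independent}
Let $\Phi$ and $\Phi_0$ be as above and let $n\ge2$. Then there is an integer $l$ with the following property. If the image of $r\in F$ in $\Phi$ is congruent modulo $\Phi_{(l)}$ to an element of $\gamma_n(\Phi_0)$ whose class $w\in L_n$ satisfies {\rm(a)}, then $\cd F/(r)\le2$.
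\end{theo}

\begin{proof}
Let $K\subseteq F$ be the set of all elements whose image lies in $\gamma_n(\Phi_0)$ and has a class $w$ satisfying (a). Let $r\in K$. By (b) there is a linear form $f\colon L_n\to\Z_p$ with $f(\sum_\sigma\sigma w)=1$. Set
\[
\tilde Q=\big(\Phi_0/\gamma_{n+1}(\Phi_0)\big)/\ker f,\qquad Q=\Phi_0/\gamma_n(\Phi_0).
\]
Then $Q$ is torsion-free and analytic, and $f$ identifies the central subgroup $\ker(\tilde Q\to Q)$ with $\Z_p$. Let $V\subseteq F$ be the preimage of $\Phi_0$ and let $\pi\colon V\to\tilde Q$ be the projection. Since $\gamma_n(\Phi_0)$ is normal in $\Phi$, the map $\pi$ sends $(r)$ into $\Z_p$, and the sum in \eqref{unit} equals $1$. By Prop.~\ref{construction} and Th.~\ref{stability}, $r$ is an interior point of the set of all $r'$ with $\cd F/(r')\le2$.

As $K$ is compact, this set contains $KF_{(l)}$ for some $l$. The theorem follows because $F_{(l)}$ maps onto $\Phi_{(l)}$.
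\end{proof}

The case of interest is the following. Let $q$ be a power of $p$, let $F$ be free on $x,y,z,\ldots$ and let $\Phi=F/(x^q)$. The normal subgroup $\Phi_0$ generated by $y,z,\ldots$ has index $q$ and is free on
\[
y_i=x^{-i}yx^i,\quad z_i=x^{-i}zx^i,\quad\ldots\qquad(i\in\Z/q\Z).
\]
We denote the corresponding Lie generators by $Y_i,Z_i,\ldots$. A generator $\sigma$ of $P=\Z/q\Z$ acts by shifting the indices. Th.~\ref{independent} applies to all relators $x^qc$ for which the image of $c$ lies in $\gamma_n(\Phi_0)$ and its initial form has $q$ shifts that are independent modulo $p$. There is no restriction on the terms of higher degree.

\begin{exam}\quad
\begin{itemize}
\item[(i)] Let $q\ge3$, $m\ge1$, $a=[x,y]=y_1^{-1}y_0$ and
\[
G=\langle x,y\mid x^q=c\rangle,\qquad c=[y,a,\ldots,a]\quad(m\text{ entries }a).
\]
The class of $c$ in $L_{m+1}$ is $w=[Y_0,Y_0-Y_1,\ldots,Y_0-Y_1]$. It is non-zero modulo $p$, and each of its monomials contains both $Y_0$ and $Y_1$. Its shifts involve different pairs of letters and are therefore independent. Hence $\cd G=2$, and the same holds for all nearby relators. For $q=2$ one obtains an example with three generators by taking $c=[z,a,\ldots,a]$.

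Now let $m>q$ and let $N$ be the normal subgroup of $F$ generated by $x$, so that $c\in\gamma_m(N)$. For any weighted Zassenhaus filtration of $F$, the degree of $c$ is at least $m$ times that of $x$. The initial form of the relator is thus the $q$-th power of that of $x$, which is not strongly free. Any other generator of the same normal subgroup has the same initial form up to a scalar. Hence $G$ is not mild for any of these filtrations. Furthermore, the image of $N$ in $G$ has an abelianization killed by $q$. It is therefore trivial in every poly-$\Z_p$ quotient of $G$.

\item[(ii)] The relations of the subgroup $U$ of index $q$ need not be strongly free either. Let $q=p\ge5$, $\delta=\sigma-1$ and $u_i=\delta^{p-3+i}Y_0\in L_1/pL_1$ for $i=0,1,2$. The element $[u_0,u_1]$ generates the $\F_p[P]$-module with basis $[u_0,u_1]$, $[u_0,u_2]$, $[u_1,u_2]$, and it is killed by $\delta^3$. As $p$ is odd, $L_2/pL_2$ is a free $\F_p[P]$-module. Hence there is a $w\in L_2$ with $\delta^{p-3}w\equiv[u_0,u_1]\bmod p$. We have $\delta^{p-1}w\equiv[u_1,u_2]\not\equiv0$, which is condition (b). Thus $\langle x,y\mid x^p=c\rangle$ has cohomological dimension $2$ for every word $c$ in the $y_i$ which lies in $\gamma_2(\Phi_0)$ and has class $w$.

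After elimination of the generator $x^p$, the subgroup $U$ has $p-1$ relations whose initial forms span the same space as $\delta w,\ldots,\delta^{p-1}w$. This space contains the three commutators $[u_i,u_j]$. By the Jacobi identity the initial forms are not strongly free.
\end{itemize}
\end{exam}

\begin{rema}
With this choice of $\Phi_0$, Th.~\ref{independent} gives no information if the initial form of $c$ lies in $(\sigma-1)L_n+pL_n$. We do not know how to treat these relators in general.
\end{rema}

We finish by showing that the ring-theoretic form of the question has a negative answer, even for a relation whose initial form is a square.

\begin{prop}
Let $p$ be odd. In $\F_p\ps{X,T}$ set $t=1+T$, $X'=tXt^{-1}$ and
\[
f=X^2-X'X+X'^2 .
\]
Let $I$ be the closed ideal generated by $f$ and $A=\F_p\ps{X,T}/I$. Then $\F_p$ has projective dimension greater than $2$ over $A$, but $I$ is not generated by a proper power.
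\end{prop}

\begin{proof}
Let $\mathfrak m=(X,T)$. We have
\begin{equation}\label{cube}
X'f+fX=X^3+tX^3t^{-1}.
\end{equation}
As $p\ne2$, the closed ideal $\mathfrak a$ of $A$ generated by $X^3$ lies in the closure of $\mathfrak m\mathfrak a+\mathfrak a\mathfrak m$. Hence $\mathfrak a=0$, i.e.\ $X^3\in I$.

On a vector space with basis $v_0,\ldots,v_3$ define
\[
Xv_0=v_1,\qquad Xv_1=Xv_2=v_3,\qquad Tv_1=-v_2,
\]
all other values being zero. Then $X'v_0=v_1-v_2$, $X'v_1=2v_3$ and $X'v_2=v_3$, so $f$ acts as zero. This is an $A$-module, and it shows that $X^2\neq0$ in $A$.

Consider the exact sequence $0\to I/I\mathfrak m\to A^2\to A\to\F_p\to0$ of left $A$-modules. The module $I/I\mathfrak m$ is non-zero and generated by the class $[f]$. By \eqref{cube} we have $(1+t)[X^3]=X'[f]$, and clearly $X[X^3]=[X^3X]=0$. Thus $b=X(1+t)^{-1}X'$ annihilates $[f]$. Since $bv_0=\frac14v_3$, the element $b$ is non-zero in $A$. Hence $I/I\mathfrak m$ is not free, and so not projective, over the local ring $A$. This proves the first assertion.

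Suppose that $I$ is generated by $g^m$ with $m\ge2$. As $f$ has initial form $X^2$, we must have $m=2$, and $g$ has a non-zero linear term. Hence $A\cong\F_p\ps{Y,Z}/(Y^2)$. This algebra is a free right module with basis $1,Y$ over the power series algebra on $Z$ and $ZY$. The latter embeds in a skew field $K$ of Malcev--Neumann series, so $A$ embeds in $M_2(K)$. Every nilpotent element of $M_2(K)$ has square zero, which contradicts $X^3=0\neq X^2$.
\end{proof}

We know of no similar construction in which the relation has the form $r-1$ with $r\in F$.

\end{document}
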